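# Restricted nonlinear approximation without the Temlyakov property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández and Vera identified restricted approximation spaces with weighted Lorentz spaces under the Temlyakov property. We find the exact condition for their Jackson theorem when its dilation hypothesis is dropped. We then remove the Temlyakov property altogether and describe the restricted approximation spaces of every Banach sequence lattice, for every measure. The proof uses a new greedy algorithm. For any unconditional basis of any Banach space, it reaches a constant multiple of the best $N$-term error in $(1+\varepsilon)N$ steps. This answers a question of Temlyakov on the multivariate Haar system. For Triebel–Lizorkin sequence spaces we give an explicit formula, which covers the critical measure excluded by Hernández and Vera and tensor-product wavelets in $L^p$.

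## 1. Setting and previous results

Let $\mathcal D$ be a countable set and $\nu$ a measure on it with $0<\nu_I:=\nu(\{I\})<\infty$. A *lattice* $X$ is a quasi-Banach space of sequences on $\mathcal D$ that contains the finitely supported sequences and in which $|s|\le |z|$ implies $\|s\|\le\|z\|$. We put $\|s\|=\infty$ for $s\notin X$. Products of sequences are coordinatewise.

Throughout, $\xi>0$ and $0<\mu\le\infty$. The restricted approximation error and the restricted approximation space $\mathcal A^\xi_\mu=\mathcal A^\xi_\mu(X,\nu)$ are defined by
$$
\sigma(t,s)=\inf_{\nu(\Gamma)\le t}\|s1_{\Gamma^c}\|,\qquad
\|s\|_{\mathcal A^\xi_\mu}=\|t^\xi\sigma(t,s)\|_{L^\mu(dt/t)}.
$$
Counting measure gives best $N$-term approximation, with error $\sigma_N$.

Let $z^*(t)=\inf\{\lambda\ge0:\nu\{|z|>\lambda\}\le t\}$. Let $\mathbb W$ be the class of continuous, nondecreasing, unbounded functions $\eta$ on $[0,\infty)$ with $\eta(0)=0$ and $\eta(2t)\le C\eta(t)$. Write $\eta\in\mathbb W_+$ if also $\sup_{t>0}\eta(\theta t)/\eta(t)<1$ for some $\theta\in(0,1)$. For a positive sequence $u$, put
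$$
\|s\|_{\ell^\mu_{\xi,\eta}(u,\nu)}=\|t^\xi\eta(t)(us)^*(t)\|_{L^\mu(dt/t)}.
$$
When $t^\xi\eta(t)=t^{1/\tau}$, this space is denoted $\ell^{\tau,\mu}(u,\nu)$. The upper and lower Temlyakov properties are
$$
\text{(U)}\quad\|u^{-1}1_\Gamma\|\lesssim\eta(\nu(\Gamma)),\qquad\qquad
\text{(L)}\quad\|u^{-1}1_\Gamma\|\gtrsim\eta(\nu(\Gamma)),
$$
required for all $\Gamma$ of finite measure.

**The Hernández–Vera theorem.** Extending [CDH, KP, GHN], Hernández and Vera proved the following [HV, Theorems 2.6.1 and 2.7.2].

* For $\eta\in\mathbb W_+$, (U) is equivalent to $\ell^\mu_{\xi,\eta}(u,\nu)\hookrightarrow\mathcal A^\xi_\mu$, and to the corresponding Jackson inequality.
* For $\eta\in\mathbb W$, (L) is equivalent to the reverse embedding, and to the corresponding Bernstein inequality.

They applied this to Triebel–Lizorkin spaces on dyadic cubes with $\nu_Q=|Q|^\alpha$. The case $\alpha=1$, $p\ne q$ had to be excluded, since the Temlyakov property fails there. Sufficient conditions for other weights appear in [BB].

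**Non-democratic bases.** For these, [GHN] gives optimal but non-matching Lorentz embeddings. The more recent paper [BBG] weakens unconditionality, but still describes the approximation space by a single Lorentz space. For tensor-product wavelets, the Hilbert space case is treated in [N]. Rates for mixed smoothness classes are in [HS], and Jackson and Bernstein estimates in product Besov spaces are in [GKP]. I know of no earlier characterization of the approximation spaces of these wavelets in $L^p$ for $p\neq2$.

**Algorithms.** Thresholding is near-best exactly for unconditional $\nu$-democratic bases [KPT]. For the tensor-product Haar system in $L^p([0,1]^d)$, it loses a factor $(\log N)^{(d-1)|1/p-1/2|}$; see [W].

To reach error $C\sigma_N$ for this system, the Weak Chebyshev Greedy Algorithm (WCGA) needs order $N(\log N)^{p'(d-1)(1/p-1/2)}$ steps when $1<p\le2$, in the Littlewood–Paley norm [DGHKT]. For $p>2$ the known bound is $O(N^{2/p'})$ steps [T1]. Temlyakov asked whether *some* greedy-type algorithm needs only $O(N)$ steps; see [AAT, Problem 24] and [T2, §16.3].

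## 2. New results

### 2.1. The exact Jackson condition

**Theorem 1.** Let $X$ be a lattice, $u$ a positive sequence and $\eta\in\mathbb W$. The following are equivalent.

(a) Every $\Gamma$ of finite measure contains a set $\Gamma'$ with $\nu(\Gamma')\ge\nu(\Gamma)/2$ and $\|u^{-1}1_{\Gamma'}\|\lesssim\eta(\nu(\Gamma))$.

(b) $\ell^\mu_{\xi,\eta}(u,\nu)\hookrightarrow\mathcal A^\xi_\mu(X,\nu)$.

(c) $\sigma(t,s)\lesssim t^{-\xi}\|s\|_{\ell^\mu_{\xi,\eta}(u,\nu)}$ for all $s$ and all $t>0$.

Moreover, (a) is equivalent to (U) for all triples $(X,\nu,u)$ if and only if $\eta\in\mathbb W_+$.

This contains the Jackson theorem of [HV], and shows that its statement fails for every $\eta\in\mathbb W\setminus\mathbb W_+$.

### 2.2. A greedy algorithm for all unconditional bases

Let $(e_I)$ be an unconditional basis of a real or complex Banach space. Let $K=\sup_E\|P_E\|$, where the $P_E$ are the coordinate projections. In this setting,
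$$\sigma(t,f)=\inf\{\|f-g\|:\nu(\operatorname{supp}g)\le t\}.$$
Let $f=\sum s_Ie_I$, and assume that $\inf\{\nu_I:s_I\ne0\}>0$. This is automatic for counting measure, and also for finitely supported $f$.

**Algorithm.** Start with $\Gamma_0=\emptyset$ and the "prices" $b_0(I)=\nu_I$. For $n=0,1,\dots$, do the following.

1. Let $G_n$ be a best approximation to $f$ from $V_n=\operatorname{span}\{e_I:I\in\Gamma_n\}$. If $G_n=f$, stop and put $G_m=f$ for $m>n$.
2. Take a functional $F_n$ of norm one that vanishes on $V_n$ and satisfies $F_n(f)=\|f-G_n\|$. Put
$$\pi_n(I)=\max\{0,\operatorname{Re}(s_IF_n(e_I))\}.$$
3. Among the indices with $\pi_n(I)>0$, choose $I_{n+1}$ maximizing $\pi_n(I)/b_n(I)\in(0,\infty]$.
4. Put $\Gamma_{n+1}=\Gamma_n\cup\{I_{n+1}\}$, and set
$$h_n=\frac{b_n(I_{n+1})}{\pi_n(I_{n+1})},\qquad b_{n+1}=b_n-h_n\pi_n.$$

The functional $F_n$ exists by the Hahn–Banach theorem. In $L^p$, $1<p<\infty$, it is the usual norming functional of $f-G_n$. The algorithm thus differs from the WCGA only in its selection rule. The price update is borrowed from the primal–dual method for covering problems [BE].

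**Theorem 2.** The algorithm is well defined. If $G_m\ne f$ and $0\le t<T:=\nu(\Gamma_{m+1})$, then
$$\|f-G_m\|\le K\,\frac{T}{T-t}\,\sigma(t,f).$$
In particular, for counting measure, every $f$ and all $0\le N\le m$,
$$\|f-G_m\|\le K\,\frac{m+1}{m+1-N}\,\sigma_N(f).\tag{1}$$
Equality in (1) can occur, with $K=1$, for every such $m$ and $N$.

Hence, for all $N$ and all $\varepsilon>0$,
$$\|f-G_{\lfloor(1+\varepsilon)N\rfloor}\|\le K(1+1/\varepsilon)\,\sigma_N(f).$$
The algorithm does not depend on $N$ or $\varepsilon$. Each step adds one element by maximizing a functional determined by the earlier steps, so it is greedy in the sense of [AAT, §1]. The tensor-product Haar system is unconditional in $L^p([0,1]^d)$. Therefore **Problem 24 of [AAT] has a positive answer for all $d$ and all $1<p<\infty$.** We make no claim about the problems in [AAT] that concern the WCGA itself.

### 2.3. Approximation spaces of general lattices

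Let $0<\rho<\infty$. Call $X$ *$\rho$-convex* if
$$\|(|s|^\rho+|z|^\rho)^{1/\rho}\|^\rho\le\|s\|^\rho+\|z\|^\rho.$$
Every Banach lattice is $1$-convex. Besov and Triebel–Lizorkin sequence spaces are $\min(1,p,q)$-convex. We replace the single weight $u$ of [HV] by a family of weights:
$$
\mathcal U=\Big\{u\ge0:\ \sum_I|u_Iz_I|^\rho\nu_I\le\|z\|^\rho\text{ for all }z\in X\Big\},
\qquad s^\sharp(t)=\sup_{u\in\mathcal U}(us)^*(t).
$$

**Theorem 3.** For every $\rho$-convex lattice, every $\nu$, every sequence $s$ and every $t>0$,
$$
t\,s^\sharp(2t)^\rho\le\sigma(t,s)^\rho,\qquad
\sigma(3t,s)^\rho\le2\int_t^\infty s^\sharp(y)^\rho\,dy.\tag{2}
$$
Consequently, with constants depending only on $\xi,\mu,\rho$,
$$\|s\|_{\mathcal A^\xi_\mu(X,\nu)}\approx\|t^{\xi+1/\rho}s^\sharp(t)\|_{L^\mu(dt/t)}.$$

Taking $\mu=\infty$ gives a Jackson criterion for an arbitrary quasi-normed sequence space $Y$. The inequality $\sigma(t,s)\lesssim t^{-\xi}\|s\|_Y$ holds if and only if $(us)^*(t)\lesssim t^{-\xi-1/\rho}\|s\|_Y$ uniformly in $u\in\mathcal U$.

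### 2.4. Triebel–Lizorkin spaces with an arbitrary measure

Let $(R_I)_{I\in\mathcal D}$ be any family of axis-parallel boxes in $\mathbb R^d$ of finite positive volume. Repetitions are allowed. For $0<p<\infty$ and $0<q\le\infty$, put
$$\|s\|_{\mathbf f_{p,q}}=\Big\|\Big(\sum_I|s_I|^q\chi_{R_I}\Big)^{1/q}\Big\|_{L^p}.$$
Smoothness weights are absorbed into the coefficients.

We split $\nu$ into local measures $\nu_x$:
$$
w_I=\frac{\nu_I}{|R_I|},\qquad
\nu_x(\Gamma)=\sum_{I\in\Gamma}w_I\chi_{R_I}(x),\qquad
\nu(\Gamma)=\int\nu_x(\Gamma)\,dx.
$$
Given $s$, put $a_I=|s_I|w_I^{-1/q}$. Let $a_x^*$ be the decreasing rearrangement of $a$ with respect to $\nu_x$, and set
$$H_s(x,y)=y^{1/q-1/p}a_x^*(y),\qquad x\in\mathbb R^d,\ y>0.$$

**Theorem 4.** Let $1/\tau=\xi+1/p$. With constants depending only on $d,p,q,\xi,\mu$,
$$\|s\|_{\mathcal A^\xi_\mu(\mathbf f_{p,q},\nu)}\approx\|H_s\|_{L^{\tau,\mu}(\mathbb R^d\times(0,\infty),\,dx\,dy)}.$$

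**Corollary 5.** Let also $1/r=\xi+1/q$.

(i) We have $\|s\|_{\mathcal A^\xi_\tau(\mathbf f_{p,q},\nu)}\approx\big\|\,\|a\|_{L^{r,\tau}(\nu_x)}\big\|_{L^\tau(dx)}$.

(ii) The quasi-norm $\|s\|_Y=\|w^\xi s\|_{\mathbf f_{\tau,r}}$ satisfies the matching Jackson and Bernstein inequalities
$$\sigma(t,s)\lesssim t^{-\xi}\|s\|_Y,\qquad \|s\|_Y\le\nu(\operatorname{supp}s)^\xi\|s\|_{\mathbf f_{p,q}}.$$

*The critical measure.* For dyadic cubes and $\nu_Q=|Q|$, we have $w=1$. Then $a_x^*$ is the ordinary decreasing rearrangement of $(|s_Q|)_{Q\ni x}$. Theorem 4 therefore settles the case excluded in [HV, Corollary 2.10.3].

*Tensor-product wavelets.* Let $(\psi_I)$ be the orthonormal tensor-product Haar system on $[0,1]^d$, let $R_I$ be the support of $\psi_I$, and let $1<p<\infty$. The Littlewood–Paley theorem gives $\|f\|_p\approx\|s\|_{\mathbf f_{p,2}}$, where $s_I=|R_I|^{-1/2}\langle f,\psi_I\rangle$. For counting measure, $a_I=|\langle f,\psi_I\rangle|$. So Theorem 4 describes all the $N$-term approximation spaces $\mathcal A^\xi_\mu$ of this system. Written with distribution functions, Corollary 5(i) becomes
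$$
\sum_{N\ge0}(N+1)^{\xi\tau-1}\sigma_N(f)_p^\tau\approx
\int_0^\infty\lambda^{\tau-1}\int_{[0,1]^d}
\Big(\sum_{|\langle f,\psi_I\rangle|>\lambda}\psi_I(x)^2\Big)^{\tau(\xi+1/2)}dx\,d\lambda .
$$

Finally, we determine all measures for which the conclusion of [HV] holds in these spaces.

**Theorem 6.** Let $p\ne q$ and $1/\tau=\xi+1/p$. The following are equivalent.

(a) For some positive $u$, $\mathcal A^\xi_\mu(\mathbf f_{p,q},\nu)=\ell^{\tau,\mu}(u,\nu)$ with equivalent quasi-norms.

(b) For some positive $u$, both (U) and (L) hold with $\eta(t)=t^{1/p}$.

(c) There is $C$ such that, for every $k\in\mathbb Z$ and every finite subset $\Gamma$ of $\mathcal D_k=\{I:2^k\le w_I<2^{k+1}\}$,
$$\sum_{I\in\Gamma}|R_I|\le C\Big|\bigcup_{I\in\Gamma}R_I\Big|.$$

In that case $u\approx w^{-1/p}$.

## 3. Standard tools

For rearrangements with respect to any measure $\nu$,
$$
\nu\{|z|>z^*(t)\}\le t,\qquad
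z^*(t+t')\le(z1_{\Gamma^c})^*(t')\ \text{ if }\nu(\Gamma)\le t.\tag{3}
$$

By the Aoki–Rolewicz theorem and completeness, each lattice and each space $L^{\tau,\mu}$ has an exponent $\kappa>0$ such that
$$\Big\|\sum_k|z_k|\Big\|\lesssim\Big(\sum_k\|z_k\|^\kappa\Big)^{1/\kappa}.\tag{4}$$

For $\phi\ge0$ and any $\kappa>0$, we have the Hardy inequality
$$
\Big\|t^\xi\Big(\sum_{k\ge0}(k+1)\phi(2^kt)^\kappa\Big)^{1/\kappa}\Big\|_{L^\mu(dt/t)}
\lesssim\|t^\xi\phi(t)\|_{L^\mu(dt/t)}.\tag{5}
$$
Indeed, the function on the left is at most $C\sup_k2^{k\xi/2}t^\xi\phi(2^kt)$. The $k$-th function in this supremum has quasi-norm $2^{-k\xi/2}\|t^\xi\phi\|_{L^\mu(dt/t)}$.

If $E_I\subset R_I$ are measurable and $|E_I|\ge\gamma|R_I|$ with $\gamma>0$, then
$$\|s\|_{\mathbf f_{p,q}}\le C_{d,p,q,\gamma}\Big\|\Big(\sum_I|s_I|^q\chi_{E_I}\Big)^{1/q}\Big\|_{L^p}.\tag{6}$$
This is the argument of [FJ, Proposition 2.7]. Let $M$ be the composition of the $d$ one-dimensional uncentered maximal operators, and let $0<\theta<\min(p,q)$. Then
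$$|s_I|^\theta\chi_{R_I}\le\gamma^{-1}M(|s_I|^\theta\chi_{E_I}).$$
Now apply the Fefferman–Stein inequality in $L^{p/\theta}(\ell^{q/\theta})$, one variable at a time.

## 4. Proof of Theorem 1

Note that $\eta(t)>0$ for $t>0$, since $\eta$ is doubling and unbounded.

**(b)⇒(c).** Since $\sigma(\cdot,s)$ is nonincreasing, $t^\xi\sigma(t,s)\lesssim\|s\|_{\mathcal A^\xi_\mu}$.

**(c)⇒(a).** Let $T=\nu(\Gamma)>0$ and $s=u^{-1}1_\Gamma$. Then $\|s\|_{\ell^\mu_{\xi,\eta}(u,\nu)}\lesssim T^\xi\eta(T)$, so $\sigma(T/2,s)\lesssim\eta(T)$. Choose $\Lambda$ with $\nu(\Lambda)\le T/2$ and $\|s1_{\Lambda^c}\|\lesssim\eta(T)$. Take $\Gamma'=\Gamma\setminus\Lambda$.

**(a)⇒(b).** Let $s\in\ell^\mu_{\xi,\eta}(u,\nu)$, $z=|us|$ and $\phi=\eta z^*$. The function $z^*$ is finite on $(0,\infty)$ and tends to $0$ at infinity. Fix $t>0$. The support of $s$ is the union of the sets
$$B=\{z>z^*(t)\},\qquad B_k=\{z^*(2^{k+1}t)<z\le z^*(2^kt)\},\quad k\ge0.$$
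By (3), $\nu(B)\le t$ and $\nu(B_k)\le2^{k+1}t$.

Apply (a) to $B_k$, remove the resulting subset, and repeat, $2k+2$ times in all. The remainder $B_k'$ has measure at most $2^{-k-1}t$. Each removed set $E$ satisfies
$$\|s1_E\|\lesssim z^*(2^kt)\eta(2^{k+1}t)\lesssim\phi(2^kt).$$
The set $B\cup\bigcup_kB'_k$ has measure at most $2t$. By (4),
$$\sigma(2t,s)\lesssim\Big(\sum_{k\ge0}(k+1)\phi(2^kt)^\kappa\Big)^{1/\kappa}.$$
Now (5) gives (b).

**The last assertion.** Clearly (U) implies (a). Suppose that (a) holds and $\eta\in\mathbb W_+$. Apply (a) indefinitely to a set $\Gamma$ of measure $T$. The removed sets exhaust $\Gamma$, because every point has positive measure. By (4),
$$\|u^{-1}1_\Gamma\|^\kappa\lesssim\sum_{j\ge0}\eta(2^{-j}T)^\kappa\lesssim\eta(T)^\kappa.$$
This is (U).

Conversely, let $\eta\in\mathbb W$. Take
$$\mathcal D=\mathbb Z,\qquad \nu_k=2^k,\qquad u=1,\qquad \|s\|=\sum_k\eta(2^k)|s_k|.$$
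Condition (a) holds with $\Gamma'=\{\max\Gamma\}$. If (U) holds, the set $\Gamma=\{k-L,\dots,k-1\}$ gives $L\eta(2^{k-L})\le C\eta(2^k)$. Hence $\eta(2^{-L-1}t)\le(C/L)\eta(t)$ for all $t>0$. Taking $L>C$ shows that $\eta\in\mathbb W_+$. ∎

**Remark.** We will also use the result of [HV] that (L) is equivalent to $\mathcal A^\xi_\mu\hookrightarrow\ell^\mu_{\xi,\eta}(u,\nu)$. Here is a short proof for our lattices. If $0<\lambda<(us)^*(2t)$ and $\nu(\Gamma)\le t$, then $\{|us|>\lambda\}\setminus\Gamma$ has a finite subset of measure greater than $t$. So (L) gives $\eta(t)(us)^*(2t)\lesssim\sigma(t,s)$, and the embedding follows. For the converse, test the embedding on $u^{-1}1_\Gamma$.

## 5. Proof of Theorem 2

For a nonnegative sequence $c$, write $c(E)=\sum_{I\in E}c_I$.

**The algorithm is well defined.** The series $\sum_Is_IF_n(e_I)=F_n(f)$ converges unconditionally, hence absolutely. Therefore
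$$\pi_n\in\ell^1(\mathcal D),\qquad \pi_n(\mathcal D)\ge\|f-G_n\|>0.\tag{7}$$
Inductively, $\nu-b_n=\sum_{j<n}h_j\pi_j$ belongs to $\ell^1$. Also, $\nu_I$ is bounded away from zero on the support of $f$, which contains the support of $\pi_n$. Thus, for each $\varepsilon>0$, only finitely many indices with $\pi_n(I)>0$ satisfy $\pi_n(I)/b_n(I)\ge\varepsilon$. So the maximum in step 3 is attained.

The choice of $I_{n+1}$ gives $b_{n+1}\ge0$ and $b_{n+1}(I_{n+1})=0$. The index $I_{n+1}$ is new, because $\pi_n$ vanishes on $\Gamma_n$.

**The inequality.** Put
$$h=\sum_{n=0}^mh_n,\qquad c=\nu-b_{m+1}=\sum_{n=0}^mh_n\pi_n .$$
Then $0\le c\le\nu$, with $c=\nu$ on $\Gamma_{m+1}$. In particular $h>0$. The errors $\|f-G_n\|$ are nonincreasing. Together with (7), this gives
$$c\le\nu,\qquad c(\mathcal D)\ge\nu(\Gamma_{m+1})=T,\qquad c(\mathcal D)\ge h\|f-G_m\|.\tag{8}$$

Let $g$ be supported in a set $\Lambda$ with $\nu(\Lambda)\le t$. By (8),
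$$c(\Lambda^c)\ge c(\mathcal D)-t\ge(1-t/T)\,c(\mathcal D)\ge(1-t/T)\,h\|f-G_m\|.$$
For an upper bound, let $E_n=\{I\notin\Lambda:\pi_n(I)>0\}$. Since $P_{E_n}g=0$,
$$\pi_n(\Lambda^c)=\operatorname{Re}F_n\big(P_{E_n}(f-g)\big)\le K\|f-g\|.$$
Hence $c(\Lambda^c)\le hK\|f-g\|$. Compare the two bounds, divide by $h$, and take the infimum over $g$.

**Equality.** On $\mathbb R^{m+1}$ take the norm
$$\|z\|=\max_{1\le k\le m+1}\frac1k\sum_{i\le k}|z_i|,$$
for which $K=1$. Let $f=(1,\dots,1)$. At step $n$ we may take $G_n=P_{\Gamma_n}f$, and let $F_n$ be the average of the first $m+1-n$ coordinates. All the ratios in step 3 are then equal, so we may choose $I_{n+1}=m+1-n$. This gives $\|f-G_m\|=1$. Removing the first $N$ coordinates of $f$ shows that $\sigma_N(f)\le(m+1-N)/(m+1)$. Thus (1) is an equality. ∎

## 6. Proof of Theorem 3

If $u\in\mathcal U$ and $\nu(\Gamma)\le t$, then (3) and Chebyshev's inequality give
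$$t\,(us)^*(2t)^\rho\le\sum_{I\notin\Gamma}|u_Is_I|^\rho\nu_I\le\|s1_{\Gamma^c}\|^\rho.$$
This proves the first inequality in (2). For the second, write $\omega(t)=2\int_t^\infty s^\sharp(y)^\rho\,dy$. We may assume that $\omega(t)<\infty$.

**Step 1.** *Every finite $S\subset\operatorname{supp}s$ has a subset $\Lambda$ with $\nu(\Lambda)\le2t$ and $\|s1_{S\setminus\Lambda}\|^\rho\le\omega(t)$.*

We may assume that $\nu(S)>2t$. By $\rho$-convexity, $\|y\|_S=\||y|^{1/\rho}\|^\rho$ is a lattice norm on $\mathbb R^S$. Run the algorithm in this space on $f=|s|^\rho1_S$. It stops only when $\Gamma_n=S$. So there is $m$ with
$$\nu(\Gamma_m)\le2t<\nu(\Gamma_{m+1}).$$
By the lattice property, $\|f-G_m\|_S=\|s1_{S\setminus\Gamma_m}\|^\rho$.

With $c$ and $h$ as in (8), define $u$ by
$$u_I^\rho=\frac{c_I}{h\nu_I|s_I|^\rho}\quad(I\in S),\qquad u_I=0\quad(I\notin S).$$
For every $z\in X$,
$$
\sum_I|u_Iz_I|^\rho\nu_I\le\sum_{n=0}^m\frac{h_n}h\sum_{I\in S}|F_n(e_I)|\,|z_I|^\rho\le\|z\|^\rho,
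$$
since each $F_n$ has norm one for a lattice norm. So $u\in\mathcal U$.

Next, $|us|^\rho\le1/h$, and $\int_0^\infty(us)^*(y)^\rho\,dy=c(S)/h$. By (8),
$$
\int_t^\infty(us)^*(y)^\rho\,dy\ge\frac{c(S)-t}{h}\ge\frac{c(S)}{2h}\ge\frac12\|s1_{S\setminus\Gamma_m}\|^\rho .
$$
Thus $\Lambda=\Gamma_m$ has the required properties.

**Step 2.** *There is a set $\Lambda(t)$ of measure at most $2t$ such that $\|s1_E\|^\rho\le\omega(t)$ for every finite $E$ disjoint from $\Lambda(t)$.*

Apply Step 1 to finite sets $S_j\uparrow\operatorname{supp}s$, obtaining sets $\Lambda_j$. Pass to a subsequence along which $1_{\Lambda_j}$ converges pointwise, and call the limit $1_{\Lambda(t)}$. Fatou's lemma gives $\nu(\Lambda(t))\le2t$. Every finite subset of $\operatorname{supp}s\setminus\Lambda(t)$ lies in $S_j\setminus\Lambda_j$ for large $j$, which proves the claim.

**Step 3.** Let $\varepsilon>0$. Choose $t=t_0<t_1<\cdots$ with $\omega(t_k)\le2^{-k}\varepsilon$ for $k\ge1$. Applying Step 2 to singletons shows that the sets $\Lambda(t_k)$ cover $\operatorname{supp}s$. The sets
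$$B_k=\Lambda(t_{k+1})\setminus\bigcup_{j\le k}\Lambda(t_j),\qquad k\ge0,$$
are disjoint and have finite measure. Choose finite sets $E_k\subset B_k$ with $\nu(B_k\setminus E_k)\le2^{-k-1}t$.

The set $\Gamma=\Lambda(t_0)\cup\bigcup_k(B_k\setminus E_k)$ has measure at most $3t$, and $s1_{\Gamma^c}=\sum_ks1_{E_k}$. These terms have disjoint supports and satisfy $\|s1_{E_k}\|^\rho\le\omega(t_k)$. By $\rho$-convexity and completeness, the series converges in $X$ and
$$\|s1_{\Gamma^c}\|^\rho\le\sum_{k\ge0}\omega(t_k)\le\omega(t)+\varepsilon .$$
This proves (2).

Finally, put $\phi(t)=t^{1/\rho}s^\sharp(t)$. Since $s^\sharp$ is nonincreasing, $\omega(t)\le2\sum_{k\ge0}\phi(2^kt)^\rho$. The equivalence of quasi-norms now follows from (2) and (5). ∎

## 7. Proofs of Theorem 4 and Corollary 5

Write $H=H_s$. It is measurable, because $a_x^*(y)>\lambda$ if and only if $\nu_x\{a>\lambda\}>y$. Rearrangements of functions of $(x,y)$ are taken with respect to $dx\,dy$. For every $\Gamma\subset\mathcal D$,
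$$\|s1_\Gamma\|_{\mathbf f_{p,q}}=\big\|\,\|a1_\Gamma\|_{L^q(\nu_x)}\big\|_{L^p(dx)}.$$

### The lower bound for $\|s\|_{\mathcal A^\xi_\mu}$

Let $\nu(\Gamma)\le t$ and $g(x)=\|a1_{\Gamma^c}\|_{L^q(\nu_x)}$. If $y\ge2\nu_x(\Gamma)$, then (3) and Chebyshev's inequality give $a_x^*(y)\le(2/y)^{1/q}g(x)$. Hence
$$H(x,y)\le2^{1/q}y^{-1/p}g(x).$$
The set where $y<2\nu_x(\Gamma)$ has measure $2\nu(\Gamma)\le 2t$. Therefore
$$|\{H>\lambda\}|\le2t+2^{p/q}\lambda^{-p}\|g\|_p^p .$$
Taking the infimum over $\Gamma$, we obtain
$$H^*(3t)\le2^{1/q}t^{-1/p}\sigma(t,s).$$
Thus $\|H\|_{L^{\tau,\mu}}\lesssim\|s\|_{\mathcal A^\xi_\mu}$.

### The upper bound

Assume that $H\in L^{\tau,\mu}$. We threshold the coefficients separately at each point $x$, and keep an index if more than half of its box selects it. Half-measure rules of this kind go back to [FJ].

**Step 1: the local thresholding error.** Put
$$\delta(x,y)=\big\|a1_{\{a\le a_x^*(y)\}}\big\|_{L^q(\nu_x)},\qquad \Phi(x,y)=y^{-1/p}\delta(x,y).$$
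The function $\Phi$ is measurable and nonincreasing in $y$. For $q<\infty$, comparison with $\min(a,a_x^*(y))$ gives
$$
\delta(x,y)^q\le y\,a_x^*(y)^q+\int_y^\infty a_x^*(v)^q\,dv
\le2\sum_{k\ge0}2^ky\,a_x^*(2^ky)^q .
$$
For $q=\infty$, we have $\delta(x,y)\le a_x^*(y)$. In both cases,
$$
\Phi(x,y)\le2^{1/q}\big\|\big(2^{k/p}H(x,2^ky)\big)_{k\ge0}\big\|_{\ell^q}
\lesssim\sum_{k\ge0}2^{k\xi/2+k/p}H(x,2^ky).
$$
Replacing $y$ by $2^ky$ multiplies the $L^{\tau,\mu}$ quasi-norm by $2^{-k/\tau}$. So the $k$-th term has quasi-norm $2^{-k\xi/2}\|H\|_{L^{\tau,\mu}}$. By (4),
$$\|\Phi\|_{L^{\tau,\mu}}\lesssim\|H\|_{L^{\tau,\mu}}.\tag{9}$$

**Step 2: local selection.** Fix $t>0$ and $\lambda>\Phi^*(t)$. Let
$$n(x)=|\{y>0:\Phi(x,y)>\lambda\}|.$$
Then $\int n(x)\,dx\le t$. When $0<n(x)<\infty$, put $\Gamma_x=\{I:a_I>a_x^*(2n(x))\}$. Monotonicity gives $\Phi(x,2n(x))\le\lambda$. Together with (3), this yields
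$$\nu_x(\Gamma_x)\le2n(x),\qquad \|a1_{\Gamma_x^c}\|_{L^q(\nu_x)}^p\le2\lambda^pn(x).\tag{10}$$

For all other $x$, put $\Gamma_x=\emptyset$. Suppose that $n(x)=0$ and $x\in R_I$. For $y<w_I$ we have $a_I\le a_x^*(y)$, so $|s_I|\le\delta(x,y)\le\lambda y^{1/p}$. Letting $y\to0$ gives $s_I=0$. Thus (10) also holds when $n(x)=0$, and hence for almost every $x$.

**Step 3: global selection.** Put
$$\Gamma=\big\{I:\ |\{x\in R_I:I\in\Gamma_x\}|>|R_I|/2\big\}.$$
By (10),
$$\nu(\Gamma)\le2\sum_Iw_I|\{x\in R_I:I\in\Gamma_x\}|=2\int\nu_x(\Gamma_x)\,dx\le4t .$$
For $I\notin\Gamma$, the set $E_I=\{x\in R_I:I\notin\Gamma_x\}$ has measure at least $|R_I|/2$. By (6) and (10),
$$\|s1_{\Gamma^c}\|_{\mathbf f_{p,q}}^p\lesssim\int\|a1_{\Gamma_x^c}\|_{L^q(\nu_x)}^p\,dx\le2\lambda^pt .$$
Letting $\lambda\downarrow\Phi^*(t)$ gives $\sigma(4t,s)\lesssim t^{1/p}\Phi^*(t)$. Together with (9), this proves Theorem 4. ∎

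### Proof of Corollary 5

Part (i) is the case $\mu=\tau$ of Theorem 4, because
$$\int_0^\infty H(x,y)^\tau dy=\int_0^\infty\big(y^{1/r}a_x^*(y)\big)^\tau\frac{dy}y .$$

For (ii), put $g(x)=\|a\|_{L^r(\nu_x)}$. Since $a_I^rw_I=(w_I^\xi|s_I|)^r$, we have $\|g\|_\tau=\|s\|_Y$. Chebyshev's inequality gives $H(x,y)\le y^{-1/\tau}g(x)$, so $\|H\|_{L^{\tau,\infty}}\le\|s\|_Y$. Theorem 4 with $\mu=\infty$ now gives the Jackson inequality.

Hölder's inequality gives $g(x)\le\nu_x(\operatorname{supp}s)^\xi\|a\|_{L^q(\nu_x)}$. A second application, in $x$, gives the Bernstein inequality. ∎

## 8. Proof of Theorem 6

Since $t^{1/p}\in\mathbb W_+$, the equivalence of (a) and (b) follows from Theorem 1 and the remark in §4.

**(b)⇒(c).** Testing on singletons gives $u_I^{-1}|R_I|^{1/p}\approx\nu_I^{1/p}$, that is, $u\approx w^{-1/p}$. Let $\Gamma\subset\mathcal D_k$ be finite and nonempty. Put
$$S=\sum_{I\in\Gamma}\chi_{R_I},\qquad \Omega=\bigcup_{I\in\Gamma}R_I,\qquad \beta=p/q\in[0,\infty)\setminus\{1\}.$$
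After cancelling the factor $2^k$, (b) reads $\int_\Omega S^\beta\approx\int_\Omega S$. Let $A$ be the average of $S$ over $\Omega$. Jensen's inequality gives $A^\beta\lesssim A$ if $\beta>1$, and $A\lesssim A^\beta$ if $\beta<1$. In both cases $A\lesssim1$, which is (c).

**(c)⇒(b).** We use the equivalence of the Carleson and sparse conditions [H]. If a finite family of Borel sets satisfies $\sum|R_I|\le C|\bigcup R_I|$ for each of its subfamilies, then there are pairwise disjoint sets $E_I\subset R_I$ with $|E_I|\ge|R_I|/C$. For finite families, repetitions included, this is the max-flow min-cut theorem applied to the atoms that the sets generate.

Let $\Gamma$ be finite, and apply this result to each $\Gamma\cap\mathcal D_k$. For each $k$, a point lies in at most one $E_I$ with $I\in\mathcal D_k$. Summing geometric series therefore gives, pointwise,
$$
\Big(\sum_{I\in\Gamma}w_I^{q/p}\chi_{E_I}\Big)^{p/q}\approx\max_{I\in\Gamma}w_I\chi_{E_I}\approx\sum_{I\in\Gamma}w_I\chi_{E_I},
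$$
with the usual reading for $q=\infty$. By (6) and its trivial converse,
$$\|w^{1/p}1_\Gamma\|_{\mathbf f_{p,q}}^p\approx\sum_{I\in\Gamma}w_I|E_I|\approx\nu(\Gamma).$$
Monotone convergence extends this to infinite $\Gamma$. So (b) holds with $u=w^{-1/p}$. ∎

## References

Numbered statements in [AAT] and [HV] refer to the arXiv versions.

[AAT] F. Albiac, J. L. Ansorena, V. Temlyakov, *Twenty-five years of greedy bases*, J. Approx. Theory 307 (2025), 106141; arXiv:2405.20939.

[BB] P. M. Berná, Ó. Blasco, *The best m-term approximation with respect to polynomials with constant coefficients*, arXiv:1606.07250.

[BBG] M. Berasategui, P. M. Berná, A. García, *Approximation spaces, greedy classes and Lorentz spaces*, arXiv:2411.13678.

[BE] R. Bar-Yehuda, S. Even, *A linear-time approximation algorithm for the weighted vertex cover problem*, J. Algorithms 2 (1981), 198–203.

[CDH] A. Cohen, R. DeVore, R. Hochmuth, *Restricted nonlinear approximation*, Constr. Approx. 16 (2000), 85–113.

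[DGHKT] S. Dilworth, G. Garrigós, E. Hernández, D. Kutzarova, V. Temlyakov, *Lebesgue-type inequalities in greedy approximation*, arXiv:1909.13536.

[FJ] M. Frazier, B. Jawerth, *A discrete transform and decompositions of distribution spaces*, J. Funct. Anal. 93 (1990), 34–170.

[GHN] G. Garrigós, E. Hernández, M. de Natividade, *Democracy functions and optimal embeddings for approximation spaces*, Adv. Comput. Math. 37 (2012); arXiv:0911.4900.

[GKP] A. Georgiadis, G. Kyriazis, P. Petrushev, *Product Besov and Triebel–Lizorkin spaces with application to nonlinear approximation*, Constr. Approx. 53 (2021).

[H] T. S. Hänninen, *Equivalence of sparse and Carleson coefficients for general sets*, Ark. Mat. 56 (2018), 333–339.

[HS] M. Hansen, W. Sickel, *Best m-term approximation and tensor products of Sobolev and Besov spaces: the case of non-compact embeddings*, East J. Approx. 16 (2010).

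[HV] E. Hernández, D. Vera, *Restricted non-linear approximation in sequence spaces and applications to wavelet bases and interpolation*, Monatsh. Math. 169 (2013), 187–217; arXiv:1108.2610.

[KP] G. Kerkyacharian, D. Picard, *Nonlinear approximation and Muckenhoupt weights*, Constr. Approx. 24 (2006), 123–156.

[KPT] G. Kerkyacharian, D. Picard, V. Temlyakov, *Some inequalities for the tensor product of greedy bases and weight-greedy bases*, East J. Approx. 12 (2006), 103–118.

[N] P.-A. Nitsche, *Best N term approximation spaces for tensor product wavelet bases*, Constr. Approx. 24 (2006), 49–70.

[T1] V. Temlyakov, *Sparse approximation and recovery by greedy algorithms in Banach spaces*, Forum Math. Sigma 2 (2014), e12.

[T2] V. Temlyakov, *Brief introduction in greedy approximation*, arXiv:2502.13432.

[W] P. Wojtaszczyk, *Greedy algorithm for general biorthogonal systems*, J. Approx. Theory 107 (2000), 293–314.
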